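# Leptoquark Pair Production at $ep$ Colliders: Exact Virtuality Dependence and the Minimal Cross Section

Claude

*Autonomous unpublished manuscript*

## Abstract

The lowest-order cross section for scalar and vector leptoquark pair production by boson–gluon fusion is derived without the Weizsäcker–Williams approximation. It holds at any virtuality of the exchanged $\gamma$, $Z$ or $W$ and for arbitrary dipole and quadrupole couplings, including those which violate $P$ and $CP$. The photon–gluon cross section is then minimized near threshold over the four $CP$-conserving couplings. The $S$-wave vanishes on two rational curves, and the minimum behaves as $1.98\,\beta^2$ times the scalar cross section, where $\beta$ is the leptoquark velocity. Neither the scalar rate nor the minimal vector coupling is therefore a conservative benchmark in this channel.

# 1 Introduction

Leptoquark pairs are produced through gauge interactions, so they can be sought even if their fermion couplings are very small. For vector leptoquarks the rate depends on anomalous couplings $\kappa_{A,G}$ and $\lambda_{A,G}$ to photons and gluons. Blümlein, Boos and Pukhov [1] calculated it for $ep$ scattering, assuming photon exchange, $C$ and $P$ conservation, and the Weizsäcker–Williams approximation (WWA). They observed that cancellations can lower the rate below that of the minimal vector coupling, but left open how far.

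Resolved photons were added in [2], where the accuracy of the WWA is put at 10–15%. The HERA study [3] identified the photon couplings with the gluon couplings and proposed varying all four independently. The idea that special couplings change the threshold power is due to [4], where the minimal $e^+e^-$ cross section was found to behave as $\beta^7$. Photon–gluon fusion has recently entered the LHC mass limits, evaluated numerically for real photons at benchmark couplings [5]. For $W$ pairs, where both vertices carry the same couplings, real-photon amplitudes are known with anomalous $CP$-even couplings [6] and to first order in $CP$-odd ones [7]. Early computer calculations with one virtual photon are discussed in [8].

In this letter we remove the three restrictions of [1] and obtain all helicity amplitudes in closed form (section 2). We solve the field equation in a plane wave, following Volkov [9], and use massive spinors [10]. The transverse-momentum derivative which appears is familiar from the dipole picture [11]. In section 3 we find all real couplings for which the $S$-wave vanishes and derive the sharp threshold law of the minimal cross section. To our knowledge both results are new. The amplitudes are tabulated in an appendix.

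# 2 Production Cross Sections

As in [1], we consider the direct contribution and neglect the fermion couplings. Scalars couple through $D=\partial-ieQ_\Phi A-ig_st^a\mathcal A^a$. For vectors, with $G_{\mu\nu}=D_\mu\Phi_\nu-D_\nu\Phi_\mu$,

$$
\mathcal L_v=-\tfrac12G^\dagger_{\mu\nu}G^{\mu\nu}+M^2\Phi^\dagger_\mu\Phi^\mu-i\Phi^\dagger_\mu K^{\mu\nu}\Phi_\nu-\frac{i}{M^2}G^\dagger_{\sigma\mu}\Lambda^{\nu\sigma}G^\mu{}_\nu , \tag{1}
$$

$$
K=\sum_{i=A,G}\left[(1-\kappa_i^*)F^i_L+(1-\kappa_i)F^i_R\right],\qquad
\Lambda=\sum_{i=A,G}\left[\lambda_i^*F^i_L+\lambda_iF^i_R\right]. \tag{2}
$$

Here $F^A=eQ_\Phi F$ and $F^G=g_st^a\mathcal G^a$, and $L,R$ label the two chiral parts of a field strength. Real couplings give the model of [1]. The four imaginary parts multiply dual field strengths and violate $P$ and $CP$.

Let $q$ and $k$ be the photon and gluon momenta, $Q^2=-q^2$, $\omega=2k\cdot q=xyS$ and $\hat s=\omega-Q^2$. Decomposing the lepton tensor into photon helicities [12] gives the exact lowest-order formula

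$$
\sigma=\frac{\alpha}{2\pi}\int dx\,G_{g/p}(x,\mu^2)\int\frac{dy}{y}\int\frac{dQ^2}{Q^2}
\left\{\Big[1+(1-y)^2-\frac{2m_e^2y^2}{Q^2}\Big]\hat\sigma_T+2(1-y)\hat\sigma_L\right\}, \tag{3}
$$

where $m_e^2y^2/(1-y)\le Q^2\le xyS-4M^2$. The cross sections $\hat\sigma_{T,L}$ are defined with the flux factor $2\omega$. The WWA drops $\hat\sigma_L$ and sets $Q^2=0$ in $\hat\sigma_T$.

From now on momenta are measured in units of $M$. The two leptoquarks carry light-cone fractions $z$ and $\bar z=1-z$ of the photon momentum. Their transverse momenta are $\pm p$, with $p=p^1+ip^2$ and $\bar p=p^*$. We define

$$
\begin{gathered}
\beta=\sqrt{1-4/\hat s},\qquad \xi=z-\bar z=\beta\cos\theta,\qquad \zeta=z\bar z,\\
\rho=p\bar p=\zeta\hat s-1,\qquad \eta=\zeta Q^2,\qquad \Delta=\zeta\omega=\rho+1+\eta .
\end{gathered}\tag{4}
$$

The amplitude is written as $eQ_\Phi g_st^aA^\pm/\zeta$ for a transverse photon and as $eQ_\Phi g_st^aQA^0/(\sqrt2\zeta)$ for a longitudinal one. The color factor is $1/2$ and the phase space is $dz/8\pi$. With $\bar\sigma=\pi\alpha\alpha_sQ_\Phi^2/M^2$,

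$$
\hat\sigma_{T,L}=\frac{\bar\sigma}{4\omega}\int_{(1-\beta)/2}^{(1+\beta)/2}\frac{dz}{\zeta^2}\,H_{T,L},\qquad
H_T=\|A^+\|^2+\|A^-\|^2,\quad H_L=Q^2\|A^0\|^2 . \tag{5}
$$

The norm denotes the sum over final spins. One gluon helicity suffices, as shown below.

We represent four-vectors by $2\times2$ matrices with $a^2=\det a$. For column spinors $\langle xy\rangle=x_1y_2-x_2y_1$, and $[\tilde x\tilde y]$ is the same expression for row spinors. Then $(x\tilde x)\cdot(y\tilde y)=\frac12\langle xy\rangle[\tilde x\tilde y]$. With $o=(1,0)$ and $\iota=(0,1)$ we choose

$$
q=o\tilde o-Q^2\iota\tilde\iota,\quad k=\omega\,\iota\tilde\iota,\quad \varepsilon=o\tilde\iota,\qquad
n_+=o\tilde\iota,\quad n_-=\iota\tilde o,\quad n_0=2\iota\tilde\iota . \tag{6}
$$

The normalized gluon polarization is $\sqrt2\varepsilon$. The photon polarizations are $\sqrt2n_\pm$ and, up to a multiple of $q$, $Qn_0$.

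## 2.1 Scalar Leptoquarks

The photon vertex $n\cdot(p_1-p_2)$ equals $-p$, $-\bar p$ and $\xi$ for the three polarizations. The two exchange graphs multiply it by $-p/\Delta$, and the seagull graph differentiates it with respect to $\bar p$. Thus

$$
(A^+,A^-,A^0)=2\zeta\,\mathcal D\,(-p,-\bar p,\xi),\qquad \mathcal D=\partial_{\bar p}-\frac p\Delta . \tag{7}
$$

It follows that $H^s_T=4[\rho^2+(1+\eta)^2]/\omega^2$ and $H_L^s=4Q^2\xi^2\rho/\omega^2$. With $\ell=\ln[(1+\beta)/(1-\beta)]$,

$$
\hat\sigma_T^s=\frac{\bar\sigma}{\omega^3}\left[\beta(\hat s^2+Q^4+4\hat s)-4(\hat s-Q^2-2)\ell\right],\qquad
\hat\sigma_L^s=\frac{2\bar\sigma Q^2}{\omega^3}\left[(\hat s+2)\ell-3\beta\hat s\right]. \tag{8}
$$

These are the known results of scalar electrodynamics [12], which we need for comparison.

## 2.2 Vector Leptoquarks

The amplitude is the term of (1) linear in the photon field, evaluated on solutions of the field equation to first order in the gluon wave. With only one gluon, $t^a$ factors out.

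**Solution in the gluon wave.** Two-forms act as matrices, $(a\wedge b)c=a(b\cdot c)-b(a\cdot c)$. Let $\mathsf L[xy]$ map $s\tilde s$ to $\frac12(x\langle ys\rangle+y\langle xs\rangle)\tilde s$, and let $\mathsf R[\tilde x\tilde y]$ act in the same way on $\tilde s$. The Schouten identity gives

$$
(x\tilde x)\wedge(y\tilde y)=-\tfrac12\left([\tilde x\tilde y]\,\mathsf L[xy]+\langle xy\rangle\,\mathsf R[\tilde x\tilde y]\right). \tag{9}
$$

Hence $N=k\wedge\varepsilon=\frac\omega2\mathsf R[\tilde\iota\tilde\iota]$ is of type $R$, and only $\kappa\equiv\kappa_G$ and $\lambda\equiv\lambda_G$ enter, not their conjugates. Write $\Phi=V$, $G=iw$ and $\pi=-i\partial-\varepsilon e^{-ikx}$. The field equation is

$$
w=\pi\wedge V,\qquad h=w+\lambda e^{-ikx}[N,w],\qquad \pi_\nu h^{\mu\nu}+V^\mu=(1-\kappa)e^{-ikx}(NV)^\mu . \tag{10}
$$

Expand $V=e^{iPx}(V_0+e^{-ikx}V_1)$, and $w$ and $h$ likewise. Put $r=P-k$ and $d=2P\cdot k$, so that $r^2=1-d$ and $w_0=P\wedge V_0$. At first order (10) becomes $h_1r-w_0\varepsilon+V_1=(1-\kappa)NV_0$. Substitution shows that it is solved by

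$$
\begin{gathered}
V_1=\frac2d(N-\varepsilon\cdot P)V_0-\frac\kappa d\left[NV_0-r\,(P\cdot NV_0)\right]-\frac\lambda d[N,w_0]\,r,\\
w_1=r\wedge V_1-\varepsilon\wedge V_0,\qquad h_1=w_1+\lambda[N,w_0].
\end{gathered}\tag{11}
$$

The field $U=\Phi^\dagger$ and its forms $w^U,h^U$ follow by reversing the sign of $\varepsilon$.

For a momentum $P$ with components $(z,p)$ we collect the three spin states in one polynomial in a variable $u$:

$$
\chi=\frac{(z,\;p+u)}{\sqrt z},\quad \tilde\chi=\frac{(zu,\;u\bar p-1)}{\sqrt z},\qquad
V_0=\chi\tilde\chi,\quad w_0=w_L+w_R=\tfrac12\mathsf L[\chi\chi]-\tfrac12\mathsf R[\tilde\chi\tilde\chi]. \tag{12}
$$

The coefficients of $1,u,u^2$ in $\sqrt2V_0$ are orthogonal polarization vectors with squared norms $1,2,1$. Let $J=mu-u^2\partial_u$, where $m=1$ on spinors and $m=2$ on $V_0$ and $w_0$. Put $\dot w_L=\partial_uw_L|_{u=0}$. From (9) and (12), with $d=z\omega$,

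$$
\begin{aligned}
N\tilde\chi&=\tfrac d2J\tilde\chi, & \chi J\tilde\chi-(J\chi)\tilde\chi&=-u^2P,\\
k\wedge(\chi J\tilde\chi)&=-uN, & k\wedge((J\chi)\tilde\chi)&=\tfrac d2(u^2\dot w_L+Jw_R),\\
[N,w_0]&=\tfrac d2Jw_R, & (Jw_R)\,r&=-\tfrac12(JV_0+u^2k).
\end{aligned}\tag{13}
$$

Moreover, $2N/d$ acts on $P$, $\chi$ and $\tilde\chi$ as $-\partial_{\bar p}$. With $\kappa_\pm=\kappa\pm\lambda$ and $\mathcal O=-\partial_{\bar p}+p/d-\frac14\kappa_-J$, the solution (11) takes the form

$$
\begin{aligned}
V_1&=\mathcal OV_0+\tfrac14\kappa_+u^2k,\\
w_1&=\mathcal Ow_0+(1-\tfrac12\kappa)uN-\tfrac14\lambda d\,(u^2\dot w_L+Jw_R),\\
h_1&=w_1+\tfrac12\lambda d\,Jw_R .
\end{aligned}\tag{14}
$$

**The photon vertex.** Let $f=q\wedge n=f_L+f_R$. Set $\kappa_R=\kappa_L^*=\kappa_A$, $\lambda_R=\lambda_L^*=\lambda_A$ and $\nu_{L,R}=1-\kappa_{L,R}$. The term of (1) linear in the photon is

$$
\Gamma=n\cdot hU-n\cdot h^UV-U\cdot(\nu_Lf_L+\nu_Rf_R)V+\mathrm{tr}\left[w^Uw\,(\lambda_Lf_L+\lambda_Rf_R)\right]. \tag{15}
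$$

We assign $(z,p,u)$ to $U$ and $(\bar z,-p,v)$ to $V$, and denote the exchange of these two sets by $X$. The vertex is odd under the exchange of the two fields. Define

$$
a=-\sqrt\zeta\,\langle\chi_1\chi_2\rangle=p+\bar zu-zv,\qquad b=-\sqrt\zeta\,[\tilde\chi_1\tilde\chi_2]=uv\bar p+zu-\bar zv .
$$

For $n=x\tilde x$ let $j_1=\sqrt\zeta\langle x\chi_1\rangle[\tilde x\tilde\chi_2]$ and $j_2=Xj_1$. For $f_L=-\frac12\mathsf L[yy']$ let $\phi_L=\frac12\sqrt\zeta(\langle y\chi_1\rangle\langle y'\chi_2\rangle+\langle y'\chi_1\rangle\langle y\chi_2\rangle)$, and define $\phi_R$ likewise. On free solutions the contractions are

$$
\begin{aligned}
4\zeta\,n\cdot w_LU&=aj_2, & 4\zeta\,U\cdot f_LV&=-b\phi_L, & 4\zeta\,\mathrm{tr}(w^Uwf_L)&=-a\phi_L,\\
4\zeta\,n\cdot w_RU&=-bj_1, & 4\zeta\,U\cdot f_RV&=-a\phi_R, & 4\zeta\,\mathrm{tr}(w^Uwf_R)&=-b\phi_R .
\end{aligned}\tag{16}
$$

We also need the values $\omega B/4$ and $\omega B'/4$ of $\Gamma$ at $(V,w,h)=(k,0,0)$ and $(0,N,N)$. They follow from the same contractions on replacing the spinors of $V$ by $\iota$ and $\tilde\iota$. By (6) and (9),

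$$
\begin{array}{c|ccc}
 & n_+ & n_- & n_0\\ \hline
j_1 & -\bar zv(p+u) & z(1+v\bar p) & 2\zeta v\\
\phi_L & (p+u)(v-p) & \eta & \xi p-\bar zu-zv\\
\phi_R & \eta uv & (1-u\bar p)(1+v\bar p) & \xi\bar puv+zu+\bar zv\\
B & -u[zu+\nu_L(p+u)] & z+\nu_R(1-u\bar p) & (\nu_L+\nu_R)zu\\
B' & 0 & u[z+\lambda_R(1-u\bar p)] & \lambda_Rzu^2
\end{array}\tag{17}
$$

**The amplitudes.** In the normalization of (5), $A$ is $4\zeta$ times the first-order part of $\Gamma$. Inserting (14) into (15) gives

$$
\boxed{\;A=\Big[\mathcal D+\tfrac14(\kappa_G-\lambda_G)(J_u-J_v)\Big]T+\omega\,(1+X)\,C\;} \tag{18}
$$

with

$$
\begin{aligned}
T&=(a-b)(j_1+j_2)+(\nu_Lb-\lambda_La)\phi_L+(\nu_Ra-\lambda_Rb)\phi_R,\\
C&=\zeta\left[\tfrac14\kappa_+v^2B+(1-\tfrac12\kappa)vB'\right]
-\tfrac14\lambda\bar z\left\{v^2\,\partial_v\big[a(j_2-\lambda_L\phi_L)\big]_{v=0}+J_v\big[b(j_1-\lambda_R\phi_R)\big]\right\}.
\end{aligned}\tag{19}
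$$

Here $T$ is $4\zeta\Gamma$ on free solutions. The operators $\mathcal O$ of the two fields combine into the bracket in (18). The remaining terms of (14) give $C$ for the field $V$ and $XC$ for the field $U$. Writing $A=\sum A_{ij}u^iv^j$, the spin sum is

$$
\|A\|^2=\sum_{i,j=0}^2c_ic_j|A_{ij}|^2,\qquad (c_0,c_1,c_2)=(1,\tfrac12,1). \tag{20}
$$

A reflection reverses the gluon helicity, exchanges $n_+$ with $n_-$, and conjugates all couplings. For real $p$ the coefficients in (18) are real, so the moduli do not change. This justifies (5). It also shows that the two transverse photon helicities have equal cross sections on an unpolarized gluon.

The $z$ integration is elementary. By (11), the only angle-dependent denominators of $\Gamma$ are $z$ and $\bar z$, so $H_{T,L}$ are polynomials in $z$, $p$ and $\bar p$. Axial symmetry and $X$ invariance make them polynomials in $\zeta$. Counting $z$ and $p$ as $\zeta^{1/2}$ in the appendix bounds the degree by four. If $H=\sum_nh_n\zeta^n$, then

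$$
\hat\sigma=\frac{\bar\sigma}{4\omega}\left[(2\beta\hat s+4\ell)h_0+2\ell h_1+\beta h_2+\frac{\beta(3-\beta^2)}{12}h_3+\frac{\beta(15-10\beta^2+3\beta^4)}{240}h_4\right]. \tag{21}
$$

For example, Yang–Mills couplings ($\kappa_{A,G}=\lambda_{A,G}=0$) give, with $Z=3+Q^2+Q^4/4$,

$$
\begin{aligned}
H_T&=ZH_T^s+8+8\left[Q^4\rho-2\zeta(\hat s^2+Q^4)-4Q^2\right]/\omega^2,\\
H_L&=ZH_L^s+2Q^2\left[1-2\zeta-4(4+Q^2)\rho/\omega^2\right].
\end{aligned}
$$

With $Y=(4+Q^2)[(\hat s-2)\ell-\beta\hat s]/\omega^2$ these integrate to

$$
\hat\sigma_T=Z\hat\sigma_T^s+\frac{4\bar\sigma}{\omega}(\beta\hat s+Q^2Y),\qquad
\hat\sigma_L=Z\hat\sigma_L^s+\frac{\bar\sigma Q^2}{\omega}(\beta\hat s-4Y). \tag{22}
$$

At $Q^2=0$ and real couplings, $4H_T$ is the sum $\sum_j\chi_jF_j$ of [1]. As a check, (18) reproduces the functions $F_0$, $F_2$ and $F_7$ identically, and the threshold limits of all 21 functions $\widetilde F_j$.

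**$Z$ and $W$ exchange.** Let a boson $\mathcal V$ couple with strength $eg_{\mathcal V}$ to a massless lepton of given helicity. Let it couple to the leptoquarks as in (1), with parameters $Q_{\mathcal V},\kappa_{\mathcal V},\lambda_{\mathcal V}$. For the $W$ we take a degenerate multiplet, and $Q_W$ contains the isospin matrix element. The lepton current is conserved, and (18) is affine in $\kappa_{L,R}$ and $\lambda_{L,R}$. Therefore (3) holds for each lepton helicity after the replacements

$$
Q_\Phi\to\sum_{\mathcal V}\gamma_{\mathcal V},\qquad
(\kappa_A,\lambda_A)\to\frac{\sum_{\mathcal V}\gamma_{\mathcal V}(\kappa_{\mathcal V},\lambda_{\mathcal V})}{\sum_{\mathcal V}\gamma_{\mathcal V}},\qquad
\gamma_{\mathcal V}=\frac{g_{\mathcal V}Q_{\mathcal V}Q^2}{Q^2+M_{\mathcal V}^2}. \tag{23}
$$

The sums run over $\gamma,Z$ for neutral currents and over $W$ for charged currents. No parity-odd term arises, because the two transverse cross sections are equal.

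**Tree-level unitarity.** Consider photon exchange with $\hat s\to\infty$ at fixed angle and fixed $Q^2/\hat s$. The amplitude $A^+_{00}=-\lambda_Lp^4/\Delta$ is bounded only if $\lambda_A=0$. Then $A^+_{10}=-z\kappa_Lp^3/\Delta$ is bounded only if $\kappa_A=0$.

For a real photon one is left with $A^-_{10}=(\kappa-\lambda)p+O(1)$ and $A^-_{11}=(\kappa-2\lambda)\Delta+O(1)$, which force $\kappa=\lambda=0$. The uniqueness of the Yang–Mills point found in [1] thus survives $CP$ violation.

For $Q^2/\hat s>0$, however, $A^+_{11}=-p^2(4\zeta+2\eta)/\Delta$ grows like $\hat s$ whatever the gluon couplings are. No choice of couplings gives bounded amplitudes once the virtuality is kept. This growth is invisible in the WWA.

# 3 The Minimal Cross Section

We now take real couplings, which is the parameter space of [1]. Let $R=\hat\sigma_T/\hat\sigma_T^s$ at $Q^2=0$. We shall show that, as $\beta\to0$,

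$$
\inf_{\kappa_A,\lambda_A,\kappa_G,\lambda_G}R=c_*\,\beta^2\,(1+o(1)),\qquad c_*=\min_{D\ne0}c(D)\approx1.98, \tag{24}
$$

where

$$
c(D)=\frac{22D^6-60D^5+19D^4+264D^3+216D^2-204D+63}{96D^2}. \tag{25}
$$

The infimum is taken over all of $\mathbb R^4$.

Near threshold $p$ and $\xi$ are $O(\beta)$, while $\Delta=1+O(\beta^2)$ and $\omega=4+O(\beta^2)$. Choose $p$ real. Through $O(\beta)$ the only nonzero amplitudes are

$$
\begin{gathered}
A^+_{22}=s_1,\qquad A^-_{20}=\tfrac12(s_2-s_1)+\alpha_4\xi,\qquad A^-_{11}=s_3-s_2,\\
A^+_{21}=\alpha_1p,\qquad A^-_{10}=\alpha_2p,\qquad A^-_{21}=\alpha_3p,
\end{gathered}\tag{26}
$$

and their images under $X$. Let $g_i=2-\kappa_i+\lambda_i$ be the gyromagnetic factors. The appendix gives

$$
\begin{aligned}
s_1&=\tfrac12(2-\kappa_A)(2-\kappa_G)+\tfrac14(\kappa_A+\lambda_A)(\kappa_G+\lambda_G),\\
s_2&=1+\lambda_A+\lambda_G,\qquad s_3=\tfrac12g_Ag_G,\\
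\alpha_1&=\tfrac12(\kappa_A+\lambda_A-\kappa_G-\lambda_G+\kappa_A\lambda_G-\kappa_G\lambda_A)-s_1,\\
\alpha_2&=-2+\tfrac12(3\kappa_A+\lambda_A)+\tfrac12(\kappa_G-\lambda_G)(2-\kappa_A),\\
\alpha_3&=\kappa_A+2\lambda_A+\tfrac14\kappa_G(2-3\kappa_A-\lambda_A)+\tfrac14\lambda_G(2+\kappa_A-3\lambda_A),\\
\alpha_4&=1-\tfrac12(\kappa_A-\lambda_A+\kappa_G-\lambda_G)+\tfrac18(\kappa_A-\lambda_A)(\kappa_G-\lambda_G)-\tfrac12\lambda_A\lambda_G .
\end{aligned}\tag{27}
$$

The amplitudes are linear in the tensor $\tau=(1,\kappa_A,\lambda_A)\otimes(1,\kappa_G,\lambda_G)$. To leading order the angular averages of $\rho$ and $\xi^2$ are $2\beta^2/3$ and $\beta^2/3$, and $H_T^s=1/4$. The triangle inequality for the norm in (5) then gives, uniformly in the couplings,

$$
\sqrt R=\Big[\Sigma+\tfrac83\beta^2\sum_i\alpha_i^2\Big]^{1/2}+O(\beta^2|\tau|),\qquad
\Sigma=4s_1^2+2(s_1-s_2)^2+(s_3-s_2)^2 . \tag{28}
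$$

For Yang–Mills couplings $\Sigma=19$. For the minimal vector coupling $\Sigma=21/8$.

**Zeros of the $S$-wave.** $\Sigma$ vanishes exactly when $s_1=s_2=s_3=0$. In particular, one of the two magnetic moments must vanish. For $g_A=0$, put $l=\lambda_A$ and $D=1+2l$. Then $s_2=0$ fixes $\lambda_G$, and $s_1=0$ reads $D\kappa_G=1+4l+l^2$, which has no solution at $D=0$. The zero set is therefore the curve

$$
(\kappa_A,\lambda_A,\kappa_G,\lambda_G)=\Big(2+l,\;\,l,\;\,\frac{1+4l+l^2}{1+2l},\;\,-1-l\Big),\qquad l\neq-\tfrac12, \tag{29}
$$

together with its image under $A\leftrightarrow G$. Equal photon and gluon couplings would require $l=-1/2$. The zeros are thus missed by the identification made in [3].

On the curve (29),

$$
\alpha_1=-\frac{3l(1+l)^2}{2D},\quad \alpha_2=\frac{(1+l)(2+4l-3l^2)}{2D},\quad \alpha_3=\frac{l(l-1)}{2D},\quad \alpha_4=\frac{(l-1)(4l^2+7l+2)}{4D}. \tag{30}
$$

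These have no common zero, and $\frac83\sum_i\alpha_i^2$ equals $c(D)$. The second curve gives the same values, since for real photons the cross section is symmetric under $A\leftrightarrow G$. Equation (28) now yields the upper bound in (24).

**The lower bound.** We must exclude that couplings which grow as $\beta\to0$ do better. Replace the two entries $1$ in $\tau$ by $e_A$ and $e_G$, so that the expressions (27) become bilinear forms. We claim that they have no common zero with $\tau\ne0$.

The $s_i$ are symmetric under $A\leftrightarrow G$, and $\alpha_1+s_1$ is antisymmetric. It therefore suffices to treat $g_A=0$, that is, $\kappa_A=2e_A+\lambda_A$. There are three cases.

* If $e_Ae_G\neq0$, we are on the curve (29), and the claim follows from (30).
* If $e_A=0$, then $\kappa_A=\lambda_A\neq0$, and $s_2=0$ gives $e_G=0$. The conditions $s_1=\alpha_1=0$ become $2\kappa_G+\lambda_G=\lambda_G-\kappa_G=0$. Hence $\tau=0$.
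* If $e_A=1$ and $e_G=0$, then $s_2=0$ gives $\lambda_G=0$. The conditions $s_1=\alpha_1=0$ become $\kappa_G(1+2\lambda_A)=\kappa_G(1+\lambda_A)=0$. Again $\tau=0$.

The product tensors of unit norm form a compact set. Consequently $\Sigma+\sum_i\alpha_i^2\geq c_1|\tau|^2$ for some $c_1>0$. By (28), $R\geq c_2\beta^2|\tau|^2$ for small $\beta$, with $c_2>0$.

Any sequence of couplings with $R=O(\beta^2)$ is therefore bounded, and it has $\Sigma\to0$. Its limit points lie on the two curves, so (28) gives $\liminf R/\beta^2\geq c_*$. This proves (24).

The stationary points of $c$ solve $44D^6-90D^5+19D^4+132D^3+102D-63=0$. By Descartes' rule there is exactly one negative root, $D\approx-1.22$, where $c\approx3.0$. The polynomial increases for $D>0$, so there is exactly one positive root, $D\approx0.481$, where $c\approx1.98$. The minimum is reached at moderate couplings,

$$
(\kappa_A,\lambda_A,\kappa_G,\lambda_G)\approx(1.74,\,-0.26,\,0.06,\,-0.74), \tag{31}
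$$

and at their image under $A\leftrightarrow G$.

The point $l=0$, with couplings $(2,0,1,-1)$, allows an independent check. Expand the functions $\widetilde F_j$ of [1] there, with the correction to $\widetilde F_{18}$ noted in [2]. The terms of order $\beta$ cancel, leaving $\hat\sigma_T=\frac56\bar\sigma\beta^3$. Since $\hat\sigma^s_T\simeq\bar\sigma\beta/4$, this agrees with $c(1)=10/3$.

**Virtual photons.** The suppression persists in the exact formula (3). Let $\delta=S/4M^2-1$ be small. Then $\beta^2\le\delta$ and $Q^2\le4\delta$ over the whole phase space. For fixed couplings on (29), both $H_T$ and $H_L$ are $O(\delta)$, whereas $H_T^s\to1/4$. The coefficient of $\hat\sigma_T$ in (3) is at least $y^2\geq(1+\delta)^{-2}$. For photon exchange the ratio of the vector to the scalar $ep$ cross section is therefore $O(\delta)$, for any non-negative gluon distribution.

To summarize, equations (3), (5) and (18)–(23) give the direct lowest-order cross section at all virtualities, for neutral and charged currents and with $CP$ violation included. Near threshold, the minimal vector coupling exceeds the smallest $CP$-conserving photon–gluon cross section by the factor $21/(8c_*\beta^2)\approx1.3/\beta^2$. No positive multiple of the scalar rate bounds this channel from below. These statements do not include resolved photons [2] or QCD corrections, which need not share the suppression and must be assessed in a mass limit.

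# 4 Appendix

In components, (18) reads

$$
A_{ij}=\mathcal DT_{ij}+\tfrac14\kappa_-\left[(3-i)T_{i-1,j}-(3-j)T_{i,j-1}\right]+\omega\bar C_{ij},\qquad \bar C=(1+X)C .
$$

The derivative in $\mathcal D$ acts on $\bar p$ and on $\rho=p\bar p$, at fixed $z$ and $\eta$. Entries with $i<j$ follow from $T_{ji}=-XT_{ij}$ and $\bar C_{ji}=X\bar C_{ij}$. All other entries not listed vanish.

For $n_+$:

$$
\begin{aligned}
T_{00}&=\lambda_Lp^3\\
T_{10}&=p^2[z\kappa_L+(1+\bar z)\lambda_L]\\
T_{20}&=p[-2z^2+z\kappa_L+\bar z\lambda_L]\\
T_{11}&=p[-1-\xi^2+\nu_L(1-\rho)-2\lambda_L+\eta\nu_R]\\
T_{21}&=\xi-z\rho+\nu_L(z-\rho)-\bar z\lambda_L+\eta(\bar z\nu_R-z\lambda_R)\\
T_{22}&=\bar p[1+\nu_L-\eta\lambda_R]\\
\bar C_{20}&=\tfrac14\lambda\lambda_Lz(1+\bar z)p^2\\
\bar C_{21}&=\tfrac14p[\zeta\kappa_+\nu_L-2\lambda(\zeta+z\lambda_L)]\\
\bar C_{22}&=\tfrac14\lambda[2\zeta+(1-2\zeta)\lambda_L+2\zeta\eta\lambda_R]-\tfrac14\zeta\kappa_+(1+2\nu_L)
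\end{aligned}\tag{32}
$$

For $n_-$:

$$
\begin{aligned}
T_{00}&=p[1+\nu_R-\eta\lambda_L]\\
T_{10}&=-\xi-\bar z\rho+\nu_R(\bar z-\rho)-z\lambda_R+\eta(z\nu_L-\bar z\lambda_L)\\
T_{20}&=\bar p[-2\bar z^2+\bar z\kappa_R+z\lambda_R]\\
T_{11}&=\bar p[-1-\xi^2+\nu_R(1-\rho)-2\lambda_R+\eta\nu_L]\\
T_{21}&=\bar p^2[\bar z\kappa_R+(1+z)\lambda_R]\\
T_{22}&=\lambda_R\bar p^3\\
\bar C_{20}&=\tfrac14\lambda[2z\zeta-\zeta\eta\lambda_L-z^2\lambda_R]+\tfrac14\zeta\kappa_+(\bar z+\nu_R)\\
\bar C_{11}&=\zeta[1-\tfrac12\kappa_++(2-\kappa_-)\lambda_R]\\
\bar C_{21}&=\tfrac14\bar p[\zeta\kappa_+\nu_R+2\lambda(\zeta-z\lambda_R)-2\zeta(2-\kappa_-)\lambda_R]\\
\bar C_{22}&=-\tfrac14\lambda\lambda_R(1+2\zeta)\bar p^2
\end{aligned}\tag{33}
$$

For $n_0$:

$$
\begin{aligned}
T_{00}&=-\lambda_L\xi p^2\\
T_{10}&=p[2z-z\xi\kappa_L-z\kappa_R+2\bar z^2\lambda_L]\\
T_{20}&=-2\zeta\xi+\zeta(\kappa_L-\kappa_R)+\bar z^2\lambda_L-z^2\lambda_R\\
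T_{11}&=\xi[-4\zeta+(\nu_L+\nu_R)(\rho-1)]\\
T_{21}&=\bar p[-2\bar z+\bar z\kappa_L-\bar z\xi\kappa_R-2z^2\lambda_R]\\
T_{22}&=-\lambda_R\xi\bar p^2\\
\bar C_{20}&=\tfrac12\lambda\lambda_L\zeta\bar zp\\
\bar C_{21}&=\tfrac14\zeta[2z(2-\kappa_-)\lambda_R+\bar z\kappa_+(\nu_L+\nu_R)]\\
\bar C_{22}&=\tfrac12\lambda\lambda_R\zeta\xi\bar p
\end{aligned}\tag{34}
$$
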